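\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\zz}{\langle z\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}

\title{A Simple Nuclear Quantum Homogeneous Space without Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
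Compact quantum groups act ergodically on several simple nuclear $C^*$-algebras, such as UHF algebras, irrational rotation algebras and Cuntz algebras. All of these contain many projections. We show that homogeneity does not force this: a coamenable compact quantum group of Kac type acts ergodically on an infinite-dimensional, simple, nuclear, monotracial, $\JS$-stable $C^*$-algebra whose only projections are $0$ and $1$. The construction starts from a simple twisted group $C^*$-algebra of an amenable group whose trace maps $K_0$ onto $\frac12\Z$, and passes to the fixed point algebra of a quaternion subgroup. No simple twisted group $C^*$-algebra of a nontrivial amenable group has trace range $\Z$. We leave open whether the Jiang--Su algebra itself carries an ergodic action.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the question whether a simple nuclear $C^*$-algebra can be homogeneous and projectionless at the same time. We first describe these two notions.

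An action of a compact group on a unital $C^*$-algebra is \emph{ergodic} if it fixes only the scalars. H\o egh-Krohn, Landstad and St\o rmer \cite{HLS} showed that the algebra is then nuclear and that its invariant state is a trace. For abelian groups, the algebras which occur are the twisted group $C^*$-algebras of discrete abelian groups \cite{OPT}. The simple ones include the UHF algebras and the irrational rotation algebras.

For the \emph{compact quantum groups} (CQGs) of Woronowicz \cite{Wor}, an algebra with an ergodic action is called a \emph{quantum homogeneous space}. The general theory was developed in \cite{Boca,BDV,DCY}, and the supply of examples is much larger. For instance, Wang \cite{WangErg} found ergodic actions on Cuntz algebras; see \cite{FGS} for more recent ones. To our knowledge, every simple nuclear quantum homogeneous space other than $\C$ whose projections have been studied contains nontrivial ones.

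A unital $C^*$-algebra is \emph{projectionless} if its only projections are $0$ and $1$. The first infinite-dimensional simple example is an inductive limit due to Blackadar \cite{Bla}, and the most important one is the \emph{Jiang--Su algebra} $\JS$ \cite{JS}. Both are nuclear, but neither is built in a homogeneous way. The reduced $C^*$-algebra of a free group of rank two is simple \cite{Pow}, projectionless \cite{PV} and homogeneous, but it is not nuclear. A lack of projections is known to restrict quantum symmetries: Evington and Gir\'on Pacheco \cite{EGP} proved that $\JS$ has no anomalous symmetries. On the positive side, Kitamura \cite{Kit} recently constructed outer actions of several \emph{discrete} quantum groups on $\JS$.

Our main result is that infinite-dimensional simple nuclear projectionless quantum homogeneous spaces exist (Theorem~\ref{Thm:Main}). The quantum group can be taken coamenable and of Kac type, as a compact group would be, and the algebra can be taken monotracial and classifiable (Theorem~\ref{Thm:Class}). Along the way we obtain a simple twisted group $C^*$-algebra of an amenable group whose trace maps $K_0$ onto $\frac12\Z$. The range $\Z$ is impossible for such algebras (Proposition~\ref{Prop:NoGo}), and it is the passage to quantum groups which removes the remaining factor $2$. We do not settle the stronger question whether $\JS$ itself is a quantum homogeneous space, since we control the range of the trace and not the whole $K$-theory.

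Several ingredients are classical. The quantum group is the twist of a group dual along a finite abelian subgroup, as in Enock and Vainerman \cite{EV}, and the relation between such twists and projective representations goes back to Movshev \cite{Mov}. Ruling out projections by representations of coprime dimensions is the idea behind the dimension drop algebras of \cite{JS}. Our groups come from a relative version of the construction of Auslander and Kuranishi \cite{AK}. The work consists in making these devices compatible with simplicity, for which we use wreath products and a character estimate of Larsen and Shalev \cite{LS}.

The plan is as follows. Section~\ref{Sec:Rem} fixes the notation and states the two theorems that we import. In Section~\ref{Sec:Fix} we construct the ergodic action and give three conditions which exclude projections. Section~\ref{Sec:Simple} shows how to reach simplicity while keeping these conditions. Section~\ref{Sec:Ex} contains the classifiable example and the comparison with twisted group algebras.

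\section{Reminders and review}\label{Sec:Rem}

\subsection{Compact quantum groups and their actions}

Tensor products of $C^*$-algebras are spatial. A CQG $\G$ consists of a unital $C^*$-algebra $C(\G)$ and a coassociative unital $*$-homomorphism $\Delta\colon C(\G)\to C(\G)\otimes C(\G)$ with the cancellation properties of \cite{Wor}. It is of \emph{Kac type} if its Haar state $h$ is a trace. It is \emph{coamenable} if $h$ is faithful and the counit is bounded.

An \emph{action} of $\G$ on a unital $C^*$-algebra $A$ is an injective unital $*$-homomorphism $\alpha\colon A\to A\otimes C(\G)$ such that $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ and $\alpha(A)(1\otimes C(\G))$ spans a dense subspace. It is \emph{ergodic} if $\alpha(a)=a\otimes1$ implies $a\in\C1$. Equivalently, the conditional expectation $(\id\otimes h)\alpha$ takes scalar values.

\subsection{Twisted group algebras}

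Let $\Gamma$ be a countable amenable group with a central element $z$ of order $2$. We write $\bar\Gamma=\Gamma/\zz$, and $\bar g$ for the image of $g\in\Gamma$. A unitary representation $\pi$ of $\Gamma$ is a \emph{spin representation} if $\pi(z)=-1$. These are the representations of
\[
B(\Gamma):=\tfrac{1-z}{2}\,C^*(\Gamma),
\]
which is a twisted group $C^*$-algebra of $\bar\Gamma$. We denote its canonical unitaries by $u_g$, so that $u_z=-1$. Its canonical tracial state $\tau$ is given by $\tau(u_g)=0$ for $g\notin\zz$. By amenability, $\tau$ is faithful and $B(\Gamma)$ is nuclear. If $\Gamma_0$ is a subgroup containing $z$, then $B(\Gamma_0)\subset B(\Gamma)$.

A trace on an algebra $A$ is extended to $M_d(A)$ by summing over the diagonal, and we write $\tau(K_0(A))$ for the resulting subgroup of $\R$. The symbol $\tr$ always denotes the \emph{normalised} trace on a finite-dimensional Hilbert space.

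\subsection{Two known results}

Let $\Sym_M$ and $\Alt_M$ be the symmetric and alternating groups. Larsen and Shalev proved that a permutation $g\in\Sym_M$ with $M^{o(1)}$ fixed points satisfies $|\chi(g)|\leqslant\chi(1)^{1/2+o(1)}$, uniformly over the irreducible characters $\chi$. We only need the following special case.

\begin{thm}[\cite{LS}]\label{Thm:LS}
Fix $m\geqslant 1$. If $M$ is large enough, then $|\chi(g)|\leqslant\chi(1)^{2/3}$ for every irreducible character $\chi$ of $\Sym_M$ and every $g\in\Sym_M$ with at most $m$ fixed points.
\end{thm}

The second result is used only in Section~\ref{Sec:Ex}.

\begin{thm}[Dadarlat--Toms \cite{DT}]\label{Thm:DT}
Let $A$ be a unital separable $C^*$-algebra. If $A^{\otimes\infty}$ contains unitally a subhomogeneous algebra without characters, then $A^{\otimes\infty}\otimes\JS\cong A^{\otimes\infty}$.
\end{thm}

\section{Ergodic actions on fixed point algebras}\label{Sec:Fix}

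\subsection{The fixed point algebra}

\begin{Definition}
A \emph{quaternionic group} is a countable amenable group $\Gamma$ together with a copy of the quaternion group $Q_8\subset\Gamma$ whose involution $z$ is central in $\Gamma$. Its \emph{fixed point algebra} is
\[
A(\Gamma):=\{b\in B(\Gamma)\mid u_gbu_g^*=b\text{ for all }g\in Q_8\}.
\]
\end{Definition}

Since $B(Q_8)\cong M_2(\C)$, we have
\begin{equation}\label{Eq:Split}
B(\Gamma)\cong M_2(\C)\otimes A(\Gamma).
\end{equation}
The dual of $\bar\Gamma$ acts ergodically on $B(\Gamma)$, but this action need not preserve $A(\Gamma)$. A twist repairs this.

\begin{prop}\label{Prop:Action}
For every quaternionic group $\Gamma$, there is a coamenable CQG $\G$ of Kac type, with $C(\G)=C^*(\bar\Gamma)$ as a $C^*$-algebra, which acts ergodically on $A(\Gamma)$.
\end{prop}

\begin{proof}
Write $B=B(\Gamma)$ and $A=A(\Gamma)$. Let $\lambda_x$, $x\in\bar\Gamma$, be the canonical unitaries of $C^*(\bar\Gamma)$, with $\Delta(\lambda_x)=\lambda_x\otimes\lambda_x$, counit $\epsilon$ and canonical trace $h$. Define $\delta\colon B\to B\otimes C^*(\bar\Gamma)$ by $\delta(u_g)=u_g\otimes\lambda_{\bar g}$.

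Put $F=Q_8/\zz\cong(\Z/2\Z)^2$. For $\chi\in\hat F$, let $e_\chi\in C^*(F)$ be the minimal projection with $\lambda_xe_\chi=\chi(x)e_\chi$ for $x\in F$. The commutator pairing on $F$ is nondegenerate, so there are unitaries $w_\chi\in\{u_g\mid g\in Q_8\}$, unique up to sign, such that
\[
w_\chi u_gw_\chi^*=\chi(\bar g)u_g\qquad(g\in Q_8).
\]
We take $w_1=1$. Then $w_\chi w_\psi=c(\chi,\psi)w_{\chi\psi}$ for a normalised $2$-cocycle $c\colon\hat F\times\hat F\to\{\pm1\}$. The unitaries
\[
X=\sum_\chi w_\chi\otimes e_\chi,\qquad \Omega=\sum_{\chi,\psi}c(\chi,\psi)\,e_\chi\otimes e_\psi
\]
satisfy
\begin{equation}\label{Eq:X}
\delta(b)=X(b\otimes1)X^*\quad(b\in B(Q_8)),\qquad X_{12}X_{13}=(\id\otimes\Delta)(X)\,\Omega_{23}.
\end{equation}

Set $\Delta_\Omega=\Omega^*\Delta(\,\cdot\,)\Omega$. Twisting a Hopf algebra by a normalised invertible $2$-cocycle gives a Hopf algebra with the same counit and a conjugate antipode \cite[Section~2.3]{Maj}. Hence $(\C\bar\Gamma,\Delta_\Omega)$ is a Hopf algebra with bijective antipode. The cancellation properties follow, so $\G=(C^*(\bar\Gamma),\Delta_\Omega)$ is a CQG. For $x\in F$ we have $\Delta_\Omega(\lambda_x)=\lambda_x\otimes\lambda_x$, because $C^*(F)$ is commutative. For $x\notin F$, both legs of $\Delta_\Omega(\lambda_x)$ are supported on $FxF$, where $h$ vanishes. Therefore $h$ is the Haar state of $\G$. It is a faithful trace and $\epsilon$ is bounded, so $\G$ is coamenable and of Kac type.

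Now set $\alpha(b)=X^*\delta(b)X$ for $b\in B$. By \eqref{Eq:X}, $\alpha(b)=b\otimes1$ for $b\in B(Q_8)$. In particular $(\alpha\otimes\id)(X)=X_{13}$, and so
\begin{align*}
(\alpha\otimes\id)\alpha(b)&=X_{13}^*X_{12}^*\,(\id\otimes\Delta)(\delta(b))\,X_{12}X_{13}\\
&=\Omega_{23}^*\,(\id\otimes\Delta)(\alpha(b))\,\Omega_{23}=(\id\otimes\Delta_\Omega)\alpha(b).
\end{align*}
Moreover, $\alpha(A)$ commutes with $B(Q_8)\otimes1$, so $\alpha(A)\subset A\otimes C(\G)$ by \eqref{Eq:Split}. From $w_1=1$ we get $(\id\otimes\epsilon)\alpha=\id$, so $\alpha$ is injective. On the dense subalgebra $A\cap\operatorname{span}\{u_g\}$, the map $\alpha$ is a counital coaction of the Hopf algebra $(\C\bar\Gamma,\Delta_\Omega)$, which gives the density condition. Thus $\alpha$ restricts to an action of $\G$ on $A$.

Finally, let $a\in A$ satisfy $\alpha(a)=a\otimes1$. Then $\delta(a)=X(a\otimes1)X^*$ lies in $B\otimes C^*(F)$. Let $E\colon B\to B(Q_8)$ and $E_F\colon C^*(\bar\Gamma)\to C^*(F)$ be the canonical conditional expectations. We obtain $\delta(a)=(\id\otimes E_F)\delta(a)=\delta(E(a))$. Since $\delta$ is injective, $a\in A\cap B(Q_8)=\C1$.
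\end{proof}

\subsection{Obtaining projectionless algebras}

Let $I\subset\mathrm{SU}(2)$ be the binary icosahedral group. All that we use is that $I$ is finite and perfect and contains $Q_8$. For odd $m$, we put
\[
W_m=I^m\rtimes\Alt_m,\qquad \zeta=(-1,\dots,-1)\in I^m.
\]
The element $\zeta$ is central in $W_m$. Consider the following conditions on a quaternionic group $\Gamma$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\Gamma$ is finitely generated and virtually abelian.
\item\label{C2} Every element $g\in\Gamma\setminus\zz$ of finite order satisfies $g^2=z$.
\item\label{C3} For some odd $m$, there is a homomorphism $f\colon\Gamma\to W_m$ with $f(z)=\zeta$.
\end{enumerate}

\begin{ex}\label{Ex:Q8}
The group $Q_8$ satisfies all three conditions, with $m=1$.
\end{ex}

\begin{thm}\label{Thm:Range}
If $\Gamma$ satisfies {\rm\ref{C1}}, {\rm\ref{C2}} and {\rm\ref{C3}}, then $\tau^{\otimes r}\big(K_0(A(\Gamma)^{\otimes r})\big)=\Z$ for all $r\geqslant1$.
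\end{thm}

The proof needs two lemmas. The first one will be used again in Section~\ref{Sec:Simple}. By a \emph{lattice} in a group we mean a normal subgroup of finite index which is free abelian of finite rank.

\begin{lem}\label{Lem:Lift}
Let $L$ be a lattice in a group $H$, and suppose that $H/L$ is cyclic with generator $c$. If no element of $H$ above $c$ has finite order, then there is a homomorphism $\theta\colon H\to\R$ such that $e^{2\pi i\theta}$ is trivial on $L$ and nontrivial at $c$.
\end{lem}

\begin{proof}
Let $n=[H:L]$ and let $V\colon H\to L$ be the transfer homomorphism. For every $g$ above $c$ we have $V(g)=g^n$, as one sees by using the transversal $1,g,\dots,g^{n-1}$. Fix such a $g$. If $V(g)=V(l)$ for some $l\in L$, then $(gl^{-1})^n=V(gl^{-1})=1$, contrary to the hypothesis. So $V(g)$ lies outside the closed subgroup $V(L)$ of the vector space $L\otimes\R$. By Pontryagin duality, some linear form on $L\otimes\R$ is integral on $V(L)$ but not at $V(g)$. Its composition with $V$ is the required $\theta$.
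\end{proof}

\begin{lem}\label{Lem:Rank}
Let $\Lambda$ be a finitely generated virtually abelian group, and let $\pi$, $\pi'$ be finite-dimensional unitary representations of $\Lambda$ with finite image. Suppose that $\tr\pi(g)=\tr\pi'(g)$ for all $g$ of finite order. Then every projection $e\in M_d(C^*(\Lambda))$ satisfies
\[
\frac{\rank\pi(e)}{\dim\pi}=\frac{\rank\pi'(e)}{\dim\pi'}.
\]
\end{lem}

\begin{Remark}
This is an instance of the principle, familiar from the Bass and Baum--Connes conjectures, that traces of projections only see torsion. We give a direct proof for the case at hand.
\end{Remark}

\begin{proof}[Proof of Lemma~\ref{Lem:Rank}]
Choose a lattice $L$ in $\Lambda$ contained in both kernels, and put $P=\Lambda/L$. Let $\sum_{x\in P}a_x\,x$ be the image of $\sum_ie_{ii}$ in $\C P$. For a conjugacy class $K$ of $P$, put $a_K=\sum_{x\in K}a_x$. Every representation $\sigma$ of $P$ with character $\chi_\sigma$ satisfies
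\begin{equation}\label{Eq:Rank}
\rank\sigma(e)=\sum_Ka_K\,\chi_\sigma(K).
\end{equation}
It is therefore enough to show that $a_K=0$ whenever $K$ does not contain the image of an element of finite order.

Let $K$ be such a class and let $c\in K$. Put $C=\langle c\rangle$, and let $H\subset\Lambda$ be the preimage of $C$. Take $\theta$ from Lemma~\ref{Lem:Lift} and regard $\eta=e^{2\pi i\theta}$ as a character of $C$. For $\psi\in\hat C$, the representations $\Ind_H^\Lambda(\psi\,e^{2\pi it\theta})$, $t\in[0,1]$, form a continuous path on a fixed finite-dimensional space. The rank of $e$ is constant along this path, so \eqref{Eq:Rank} gives
\[
\sum_{K'}a_{K'}\,(\Ind_C^P\psi)(K')=\sum_{K'}a_{K'}\,(\Ind_C^P(\eta\psi))(K').
\]
By linearity, this holds for every function $\psi$ on $C$. Take for $\psi$ the indicator function of $c$. Then $\Ind_C^P\psi$ is a positive multiple of the indicator function of $K$, and $\eta\psi=\eta(c)\psi$. Hence $a_K=\eta(c)a_K$. As $\eta(c)\neq1$, we get $a_K=0$.
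\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Range}]
The group $W_m$ acts on $(\C^2)^{\oplus m}$ and on $(\C^2)^{\otimes m}$, with $\Alt_m$ permuting the summands and the factors. Composing with $f$, we obtain representations $\pi$ and $\pi'$ of $\Gamma$, of dimensions $2m$ and $2^m$. Both are spin representations, because $m$ is odd. Both preserve a nondegenerate bilinear form built from the symplectic form of $\C^2$, so their characters are real. If $g\notin\zz$ has finite order, then $\pi(g)$ and $\pi'(g)$ have square $-1$ by \ref{C2}. Their traces are then both real and purely imaginary, hence zero.

For a lattice $L$ in $\Gamma$, let $\rho_L$ be the representation induced from the character of $L\times\zz$ which is trivial on $L$ and sends $z$ to $-1$. Its character vanishes outside $L\zz$, and in particular on the elements of finite order outside $\zz$. So the normalised characters of $\pi$, $\pi'$ and $\rho_L$ agree on all elements of finite order. The same is true of their $r$-th external tensor powers, as representations of $\Gamma^r$. Moreover, $\tr\circ\rho_L\to\tau$ pointwise on $B(\Gamma)$ as $L$ runs through a decreasing sequence of lattices with trivial intersection.

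Let $e$ be a projection in a matrix algebra over $B(\Gamma)^{\otimes r}\subset C^*(\Gamma^r)$. Lemma~\ref{Lem:Rank} yields
\[
\tau^{\otimes r}(e)\in\frac1{(2m)^r}\Z\cap\frac1{2^{mr}}\Z=\frac1{2^r}\Z.
\]
Now let $p$ be a projection in a matrix algebra over $A(\Gamma)^{\otimes r}$. Using \eqref{Eq:Split}, apply the above to $e=q\otimes p$, where $q\in M_2(\C)^{\otimes r}$ has rank one. Since $\tau^{\otimes r}(e)=2^{-r}\tau^{\otimes r}(p)$, we conclude that $\tau^{\otimes r}(p)\in\Z$.
\end{proof}

\section{Obtaining simple algebras}\label{Sec:Simple}

The algebras of Theorem~\ref{Thm:Range} are subhomogeneous. We now enlarge $\Gamma$, keeping \ref{C1}--\ref{C3}, so that all spin characters of the larger group are close to $\tau$ on a given finite set.

\subsection{Characters of wreath products}

\begin{lem}\label{Lem:Wreath}
Fix $m\geqslant1$ and $\varepsilon>0$. For all sufficiently large odd $M$, every nontrivial irreducible representation $\sigma$ of $W_M$ satisfies
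\[
\dim\sigma\geqslant1/\varepsilon\qquad\text{and}\qquad|\tr\sigma(w)|\leqslant\varepsilon,
\]
the latter for each $w\in W_M$ whose image $g\in\Alt_M$ has at most $m$ fixed points and has two cycles of the same length.
\end{lem}

\begin{proof}
The irreducible representations of $I^M$ are indexed by the maps $\ell\colon\{1,\dots,M\}\to\operatorname{Irr}(I)$. By Clifford theory, those occurring in $\sigma$ form a single $\Alt_M$-orbit, and their isotypic components have equal dimensions. We distinguish three cases.

(a) Suppose that $\ell$ is constant and trivial. Then $\sigma$ is a nontrivial irreducible representation of $\Alt_M$. It occurs in the restriction of an irreducible character $\chi$ of $\Sym_M$ with $\chi(1)\geqslant M-1$. This restriction is either $\sigma$ or the sum of $\sigma$ and its conjugate under an odd permutation. Having two cycles of the same length, $g$ commutes with an odd permutation. In both cases it follows that $\tr\sigma(w)=\chi(g)/\chi(1)$. So $\dim\sigma\geqslant(M-1)/2$, and Theorem~\ref{Thm:LS} gives $|\tr\sigma(w)|\leqslant(M-1)^{-1/3}$.

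(b) Suppose that $\ell$ is constant with nontrivial value $\sigma_0$. As $I$ is perfect, $d=\dim\sigma_0\geqslant2$. Extend $\sigma_0^{\otimes M}$ to $W_M$ by permuting the factors. Then $\sigma$ is the tensor product of this extension with a representation of $\Alt_M$. The character of the extension at $w$ is a product of one value of the character of $\sigma_0$ for each cycle of $g$, and $g$ has at most $(M+m)/2$ cycles. Hence $\dim\sigma\geqslant2^M$ and $|\tr\sigma(w)|\leqslant d^{-(M-m)/2}\leqslant2^{-(M-m)/2}$.

(c) Suppose that $\ell$ is not constant. Then $|\tr\sigma(w)|$ is at most the proportion of points in the orbit of $\ell$ which are fixed by $g$. Some value of $\ell$ is taken exactly $j$ times, with $1\leqslant j\leqslant M/2$. Taking the corresponding level set maps the orbit of $\ell$ equivariantly onto the transitive $\Alt_M$-set of $j$-element subsets of $\{1,\dots,M\}$. So $\dim\sigma\geqslant\binom Mj\geqslant M$, and $|\tr\sigma(w)|$ is at most the proportion of $j$-element subsets fixed by $g$. This proportion is the normalised character of a representation of $\Alt_M$ which contains the trivial representation once. By (a), it is at most $M^{-1}+(M-1)^{-1/3}$.

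In all three cases the bounds are independent of $\sigma$ and $w$, and the lemma follows.
\end{proof}

\subsection{Enlarging the group}

\begin{prop}\label{Prop:Step}
Let $\Gamma$ be a quaternionic group satisfying {\rm\ref{C1}--\ref{C3}}, let $S\subset\Gamma\setminus\zz$ be finite and let $0<\varepsilon<1$. Then there is a quaternionic group $\Gamma'\supsetneq\Gamma$, with the same subgroup $Q_8$ and satisfying {\rm\ref{C1}--\ref{C3}}, such that
\[
|\varphi(u_s)|\leqslant\varepsilon
\]
for all $s\in S$ and all tracial states $\varphi$ on $B(\Gamma')$.
\end{prop}

\begin{proof}
\emph{Step 1: a larger wreath product.} Let $f\colon\Gamma\to W_m$ be given by \ref{C3}. Choose a lattice $L\subset\ker f$ of $\Gamma$ such that $S\cap L\zz=\varnothing$, and put $n=[\Gamma:L\zz]$. The representation $\rho_L$ from the proof of Theorem~\ref{Thm:Range} consists of signed permutation matrices. It is thus a homomorphism $\Gamma\to\{\pm1\}^n\rtimes\Sym_n$ with kernel $L$, and the permutation underlying $\rho_L(s)$ has no fixed point for $s\in S$. For $k\geqslant1$, the block sum
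\[
f'=f\oplus\rho_L^{\oplus2k}\colon\Gamma\to W_M,\qquad M=m+2kn,
\]
is well defined, since an even number of copies of a permutation is even. The integer $M$ is odd, $f'(z)=\zeta$ and $\ker f'=L$. For $s\in S$, the permutation underlying $f'(s)$ has at most $m$ fixed points and has two cycles of the same length. We fix $k$ so large that Lemma~\ref{Lem:Wreath} holds with $\varepsilon^2/2$ in place of $\varepsilon$, and that $f'$ is not surjective.

\emph{Step 2: the group $\Gamma'$.} Put $\bar W=W_M/\langle\zeta\rangle$. The map $f'$ induces a homomorphism $\bar\Gamma\to\bar W$ whose kernel is the image $\bar L\cong L$ of $L$. Extend it to a surjection
\[
\Pi:=\bar\Gamma*\mathbb F\longrightarrow\bar W,
\]
where $\mathbb F$ is a free group of finite rank, and let $N$ be the kernel. By the Kurosh subgroup theorem \cite{Ser}, $N$ is the free product of a free group of finite rank and finitely many conjugates of $\bar L$, one of which is $\bar L$ itself. Hence $N/[N,N]$ is free abelian of finite rank, and $\bar\Gamma\cap[N,N]=\bar L\cap[N,N]$ is trivial. So $\bar\Gamma$ embeds into $\bar\Gamma':=\Pi/[N,N]$. Define the fibre product
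\[
\Gamma':=\bar\Gamma'\times_{\bar W}W_M.
\]
The map $g\mapsto(\bar g,f'(g))$ embeds $\Gamma$ into $\Gamma'$ and sends $z$ to the central element $(1,\zeta)$, and $\Gamma'/\zz=\bar\Gamma'$. The second projection $\Gamma'\to W_M$ is surjective and extends $f'$, so $\Gamma'\neq\Gamma$. Its kernel $L'\cong N/[N,N]$ is a lattice. Thus $\Gamma'$ is a quaternionic group satisfying \ref{C1} and \ref{C3}.

\emph{Step 3: condition {\rm\ref{C2}}.} Let $x\in\bar\Gamma'$ be a nontrivial element whose order is a power of a prime $p$. Since $N/[N,N]$ is torsion-free, its image $c\in\bar W$ has the same order. Put $C=\langle c\rangle$. We claim that some element of finite order of $\Pi$ maps to a generator of $C$.

Suppose not. Let $H\subset\Pi$ be the preimage of $C$, and let $\eta$ be a character of $C$ of order $p$, viewed as a character of $H$. By the Kurosh theorem, $H$ is the free product of a free group and of subgroups $H_i$ of conjugates of $\bar\Gamma$. We check that on each free factor, $\eta$ has the form $e^{2\pi i\theta}$ for a homomorphism $\theta$ into $\R$.
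\begin{itemize}
\item On the free group this is clear.
\item If $H_i$ maps to a proper subgroup of $C$, then $\eta$ is trivial on $H_i$.
\item If $H_i$ maps onto $C$, then $H_i\cap N$ is a lattice in $H_i$, because it lies in a conjugate of $\bar L$. Lemma~\ref{Lem:Lift} provides $\theta_i\colon H_i\to\R$ such that $e^{2\pi i\theta_i}$ is a nontrivial character of $C$. As $\hat C$ is a cyclic $p$-group, $\eta$ is a power of this character, so an integer multiple of $\theta_i$ will do.
\end{itemize}
Consequently $\eta=e^{2\pi i\theta}$ for a homomorphism $\theta\colon H\to\R$. It factors through $H/[N,N]$, which contains $x$, and $\theta(x)=0$ because $x$ has finite order. This contradicts $\eta(c)\neq1$ and proves the claim.

An element of finite order of $\Pi$ is conjugate into $\bar\Gamma$. By the claim and \ref{C2} for $\Gamma$, a generator of $C$ is therefore conjugate in $\bar W$ to the class of $f'(g)$ for some $g\in\Gamma$ with $g^2=z$. So $C$ has order $2$, and both lifts of $c$ to $W_M$ have square $\zeta$. We have shown that $\bar\Gamma'$ has no element of odd prime order and none of order $4$. Hence every nontrivial element of finite order in $\bar\Gamma'$ is an involution, and its lifts to $\Gamma'$ have square $z$. This is \ref{C2}.

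\emph{Step 4: the traces.} Let $\kappa$ be a representation of $W_M$ of dimension greater than $1$ which contains the trivial representation exactly once. By the choice of $k$, we have $\dim\kappa\geqslant2/\varepsilon^2$ and
\begin{equation}\label{Eq:Kappa}
|\tr\kappa(f'(s))|\leqslant\frac1{\dim\kappa}+\frac{\varepsilon^2}2\leqslant\varepsilon^2\qquad(s\in S).
\end{equation}

The algebra $B(\Gamma')$ is subhomogeneous, so its extreme tracial states are the normalised characters of the irreducible spin representations of $\Gamma'$. Let $\pi$ be such a representation. The group $W_M=\Gamma'/L'$ permutes the isotypic components of $\pi|_{L'}$ transitively.

If there are several components, let $\kappa$ be the associated permutation representation. Then $|\tr\pi(s)|$ is at most the proportion of components fixed by $s$. This proportion is $\tr\kappa(f'(s))$, which is at most $\varepsilon^2$ by \eqref{Eq:Kappa}.

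If there is only one component, then $L'$ acts by scalars, and $\kappa=\pi\otimes\bar\pi$ factors through $W_M$. It contains the trivial representation once, by Schur's lemma. Moreover $\dim\pi\geqslant2$, since $Q_8$ has no one-dimensional spin representation. Hence $|\tr\pi(s)|^2=\tr\kappa(f'(s))\leqslant\varepsilon^2$.

In both cases $|\tr\pi(s)|\leqslant\varepsilon$. The Krein--Milman theorem extends this bound to all tracial states.
\end{proof}

\subsection{The inductive limit}

\begin{thm}\label{Thm:Main}
There is a locally virtually abelian quaternionic group $\Gamma$ with the following properties.
\begin{itemize}
\item[$(a)$] The twisted group algebra $B(\Gamma)$ is simple, $\tau$ is its only tracial state, and $\tau(K_0(B(\Gamma)))=\frac12\Z$.
\item[$(b)$] The fixed point algebra $A(\Gamma)$ is separable, infinite-dimensional, simple, nuclear, monotracial and projectionless, and $\tau(K_0(A(\Gamma)))=\Z$.
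\item[$(c)$] A coamenable CQG of Kac type acts ergodically on $A(\Gamma)$.
\end{itemize}
\end{thm}

\begin{proof}
Start from $\Gamma_1=Q_8$, see Example~\ref{Ex:Q8}. Given $\Gamma_k$, fix an enumeration of $\Gamma_k\setminus\zz$. Let $S_k$ consist of the first $k$ terms of each of the enumerations fixed so far. Let $\Gamma_{k+1}$ be the group which Proposition~\ref{Prop:Step} provides for $\Gamma_k$, $S_k$ and $\varepsilon=2^{-k}$. The union $\Gamma=\bigcup_k\Gamma_k$ is an infinite quaternionic group. The algebras $B(\Gamma)$ and $A(\Gamma)$ are the closures of the increasing unions of the $B(\Gamma_k)$ and of the $A(\Gamma_k)$, respectively.

Let $\varphi$ be a tracial state on $B(\Gamma)$ and let $s\in\Gamma\setminus\zz$. For all large $k$ we have $s\in S_k$, and restricting $\varphi$ to $B(\Gamma_{k+1})$ gives $|\varphi(u_s)|\leqslant2^{-k}$. Hence $\varphi=\tau$.

Let $J$ be a proper closed ideal of $B(\Gamma)$. The amenable group $\Gamma$ acts by conjugation on the state space of $B(\Gamma)/J$, and a fixed point is a tracial state. So $\tau$ vanishes on $J$, and $J=0$ because $\tau$ is faithful. Thus $B(\Gamma)$ is simple. By \eqref{Eq:Split}, $A(\Gamma)$ is separable, infinite-dimensional, simple, nuclear and monotracial.

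Theorem~\ref{Thm:Range} and the continuity of $K_0$ show that $\tau(K_0(A(\Gamma)))=\Z$. By \eqref{Eq:Split}, $\tau(K_0(B(\Gamma)))=\frac12\Z$. A projection in $A(\Gamma)$ has trace $0$ or $1$, so it equals $0$ or $1$. This proves (a) and (b), and (c) is Proposition~\ref{Prop:Action}.
\end{proof}

\section{Examples -- classifiable algebras and twisted group algebras}\label{Sec:Ex}

The ranks of the lattices in our construction grow very quickly, and we make no claim that $A(\Gamma)$ is $\JS$-stable. Its infinite tensor power is.

\begin{thm}\label{Thm:Class}
Let $\Gamma$ be the group constructed for Theorem~{\rm\ref{Thm:Main}} and let $D=A(\Gamma)^{\otimes\infty}$. Then $D$ is a unital, separable, simple, nuclear, $\JS$-stable $C^*$-algebra satisfying the UCT. It has a unique tracial state, which maps $K_0(D)$ onto $\Z$, and it is projectionless. A coamenable CQG of Kac type acts ergodically on $D$.
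\end{thm}

\begin{proof}
Simplicity, nuclearity and uniqueness of the trace pass to infinite spatial tensor products. The algebra $D$ is the inductive limit of the subhomogeneous algebras $A(\Gamma_k)^{\otimes k}$, so it satisfies the UCT. By Theorem~\ref{Thm:Range}, its trace maps $K_0(D)$ onto $\Z$. As this trace is faithful, $D$ is projectionless.

If every $A(\Gamma_k)$ had a character, then any weak$^*$ limit point of their extensions to states of $A(\Gamma)$ would be a character of $A(\Gamma)$. This is impossible, so some $A(\Gamma_k)$ has no characters, and Theorem~\ref{Thm:DT} shows that $D$ is $\JS$-stable.

Let $\G$ and $\alpha$ be as in Proposition~\ref{Prop:Action}. The algebra $C(\G)^{\otimes\infty}$ defines a CQG \cite{WangTens}. Its Haar state $h^{\otimes\infty}$ is a faithful trace and its counit $\epsilon^{\otimes\infty}$ is bounded. It acts on $D$ through $\alpha$ in each factor. The associated conditional expectation is the tensor power of $(\id\otimes h)\alpha$, so it takes scalar values.
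\end{proof}

The most familiar quantum homogeneous spaces with a trace are the twisted group algebras $C^*(\Lambda,\omega)$, where $\omega$ is a $2$-cocycle with values in the unit circle $\mathbb T$. They include all homogeneous spaces of compact abelian groups. We close by showing that, for amenable $\Lambda$, they cannot replace $A(\Gamma)$. The argument is a standard use of the de la Harpe--Skandalis determinant, in the same spirit as \cite{EGP}.

\begin{prop}\label{Prop:NoGo}
Let $\Lambda$ be a nontrivial amenable group, and suppose that $B=C^*(\Lambda,\omega)$ is simple. Then the canonical trace satisfies $\tau(K_0(B))\neq\Z$.
\end{prop}

\begin{proof}
Suppose that $\tau(K_0(B))=\Z$. The determinant of \cite{HS} is then a homomorphism from the identity component $U_\infty^0(B)$ of the stable unitary group to $\R/\Z$, and it sends $e^{2\pi it}1_B$ to $t$. For unitaries $u,v\in B$ we have
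\[
[u,v]\oplus1\oplus1=[\,u\oplus u^*\oplus1,\;v\oplus1\oplus v^*\,],
\]
which is a commutator in $U^0_\infty(B)$ and hence has determinant $0$. So the only scalar which is a product of commutators of unitaries is $1$.

Let $U$ be the group generated by $\mathbb T1$ and the canonical unitaries. By the above, $\mathbb T$ embeds into the abelianisation of $U$. Since $\mathbb T$ is divisible, its identity map extends to a homomorphism $U\to\mathbb T$. This is a one-dimensional $\omega$-representation of $\Lambda$, and so it defines a character of $B$. As $B$ is simple, $B=\C$, which contradicts the nontriviality of $\Lambda$.
\end{proof}

One question remains. By Theorem~\ref{Thm:Class}, we have $K_0(D)=\Z[1]\oplus\ker\tau$. The Elliott invariant of $D$ can therefore differ from that of $\JS$ only through the groups $\ker\tau$ and $K_1(D)$. Our construction gives no control over these two groups, and we do not know whether a CQG can act ergodically on $\JS$.

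\begin{thebibliography}{99}

\bibitem{AK} Auslander L., Kuranishi M., On the holonomy group of locally Euclidean spaces, \emph{Ann. of Math.} \textbf{65} (1957), 411--415.

\bibitem{BDV} Bichon J., De Rijdt A., Vaes S., Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, \emph{Comm. Math. Phys.} \textbf{262} (2006), 703--728.

\bibitem{Bla} Blackadar B., A simple unital projectionless $C^*$-algebra, \emph{J. Operator Theory} \textbf{5} (1981), 63--71.

\bibitem{Boca} Boca F.P., Ergodic actions of compact matrix pseudogroups on $C^*$-algebras, \emph{Ast\'erisque} \textbf{232} (1995), 93--109.

\bibitem{DT} Dadarlat M., Toms A.S., $\JS$-stability and infinite tensor powers of $C^*$-algebras, \emph{Adv. Math.} \textbf{220} (2009), 341--366.

\bibitem{DCY} De Commer K., Yamashita M., Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces. I.~General theory, \emph{Theory Appl. Categ.} \textbf{28} (2013), 1099--1138.

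\bibitem{EV} Enock M., Vainerman L., Deformation of a Kac algebra by an abelian subgroup, \emph{Comm. Math. Phys.} \textbf{178} (1996), 571--595.

\bibitem{EGP} Evington S., Gir\'on Pacheco S., Anomalous symmetries of classifiable $C^*$-algebras, \emph{Studia Math.} \textbf{270} (2023), 73--101.

\bibitem{FGS} Freslon A., Gerontogiannis D.M., Skalski A., Quantum isometry groups of log-Laplacians on Cuntz--Krieger algebras, arXiv:2601.02835.

\bibitem{HS} de la Harpe P., Skandalis G., D\'eterminant associ\'e \`a une trace sur une alg\`ebre de Banach, \emph{Ann. Inst. Fourier} \textbf{34} (1984), 241--260.

\bibitem{HLS} H\o egh-Krohn R., Landstad M.B., St\o rmer E., Compact ergodic groups of automorphisms, \emph{Ann. of Math.} \textbf{114} (1981), 75--86.

\bibitem{JS} Jiang X., Su H., On a simple unital projectionless $C^*$-algebra, \emph{Amer. J. Math.} \textbf{121} (1999), 359--413.

\bibitem{Kit} Kitamura K., Classifiable $C^*$-algebras have quantum symmetries, arXiv:2609.16999.

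\bibitem{LS} Larsen M., Shalev A., Characters of symmetric groups: sharp bounds and applications, \emph{Invent. Math.} \textbf{174} (2008), 645--687.

\bibitem{Maj} Majid S., Foundations of quantum group theory, Cambridge University Press, Cambridge, 1995.

\bibitem{Mov} Movshev M.V., Twisting in group algebras of finite groups, \emph{Funct. Anal. Appl.} \textbf{27} (1993), 240--244.

\bibitem{OPT} Olesen D., Pedersen G.K., Takesaki M., Ergodic actions of compact abelian groups, \emph{J. Operator Theory} \textbf{3} (1980), 237--269.

\bibitem{PV} Pimsner M., Voiculescu D., $K$-groups of reduced crossed products by free groups, \emph{J. Operator Theory} \textbf{8} (1982), 131--156.

\bibitem{Pow} Powers R.T., Simplicity of the $C^*$-algebra associated with the free group on two generators, \emph{Duke Math. J.} \textbf{42} (1975), 151--156.

\bibitem{Ser} Serre J.-P., Trees, Springer, Berlin, 1980.

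\bibitem{WangTens} Wang S., Tensor products and crossed products of compact quantum groups, \emph{Proc. London Math. Soc.} \textbf{71} (1995), 695--720.

\bibitem{WangErg} Wang S., Ergodic actions of universal quantum groups on operator algebras, \emph{Comm. Math. Phys.} \textbf{203} (1999), 481--498.

\bibitem{Wor} Woronowicz S.L., Compact quantum groups, in Sym\'etries quantiques (Les Houches, 1995), North-Holland, Amsterdam, 1998, 845--884.

\end{thebibliography}

\end{document}
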